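\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,times}
\usepackage{enumerate}

\title{Factoring the logarithmic spiral in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
Let $s_k(z)=ze^{ik\log|z|}$ be the logarithmic spiral map. Freedman and He proved that the number of nearly isometric factors needed to write $s_k$ grows linearly in $k$. We settle the corresponding problem for the quasiconformal map $s_k\times\id$ of $\R^n$, $n\geqslant 3$: the number of nearly conformal factors needed grows only like $\log k$. More generally, every $K$-quasiconformal twist about an axis of codimension two is a product of $O(1+\log K)$ nearly conformal maps. For $s_k\times \id$, such short factorizations are necessarily singular along the axis.
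\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine how many nearly conformal factors are needed to write the logarithmic spiral, regarded as a homeomorphism of space. For $\alpha>1$ and a quasiconformal homeomorphism $f$ of $\R^n$, let $N_\alpha(f)$ be the least number of $\alpha$-quasiconformal homeomorphisms of $\R^n$ whose product is $f$. As the maximal dilatation $K(f)$ is submultiplicative,
\begin{equation}\label{trivial}
N_\alpha(f)\geqslant \frac{\log K(f)}{\log\alpha}.
\end{equation}
In the plane, the measurable Riemann mapping theorem shows that this is an equality up to rounding. No such tool is available for $n\geqslant 3$, where the study of $N_\alpha$ is known as the \emph{factorization problem}, see \cite{Gehring}. It has a qualitative side, whether $N_\alpha(f)$ is finite, and a quantitative side, whether \eqref{trivial} gives the right order of magnitude. For work on the former and its bi-Lipschitz analogue we refer to \cite{DRS}, \cite{FV}, and, on manifolds, \cite{McMillan}. Our concern is with the latter.

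The basic test case is the spiral map $s_k(z)=ze^{ik\log|z|}$. Its dilatation is of order $k^2$, so it is a product of $O(\log k)$ nearly conformal maps of the plane. However, M. Freedman and Z.-X. He \cite{FH} proved that at least $k/\sqrt{\alpha^2-1}$ factors are needed to write it as a product of $\alpha$-bi-Lipschitz maps. The sharp constant was obtained in \cite{AIPS}, and a counterpart for bi-Lipschitz maps of space in \cite{GM}. Now, a planar homeomorphism $h$ is bi-Lipschitz exactly when $h\times\id$ is quasiconformal. Their theorem therefore makes
$$
F_k\colon \C\times\R^{n-2}\to \C\times\R^{n-2},\qquad F_k(z,t)=(s_k(z),t),
$$
the natural candidate for a quasiconformal map that requires exponentially more factors than \eqref{trivial} predicts. In this direction, Z. He and J. Liu \cite{HL} used the spiral to produce, for every $n\geqslant3$, quasiconformal maps having no \emph{minimal} factorization, i.e., none in which the dilatations multiply exactly. As for the order of growth, we know of no earlier bounds besides
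$$
c\log k\leqslant N_\alpha(F_k)\leqslant Ck,
$$
which come from \eqref{trivial} and from the identity $F_k=(F_{k/N})^N$.
\bigskip

\noindent\textbf{Efficient factorization. }
Our main result is that the logarithmic bound is the true one, in every dimension.

\begin{thm}\label{spiral thm}
Let $n\geqslant 3$ and $\alpha>1$. There is a constant $C=C(n,\alpha)$ such that, for all $k\geqslant 2$,
$$
C\inv\log k\leqslant N_\alpha(F_k)\leqslant C\log k.
$$
\end{thm}

In other words, the cyclic group generated by $F_1$ is exponentially distorted with respect to the word metric defined by the $\alpha$-quasiconformal maps.

The proof makes no use of self-similarity. Write $r=|z|$ for the distance to the \emph{axis} $\A=\{0\}\times\R^{n-2}$. For a locally Lipschitz function $\phi=\phi(r,t)$, defined for $r>0$, set
$$
T_\phi(z,t)=(e^{i\phi(r,t)}z,\,t),\qquad \norm\phi=\operatorname{ess\,sup}\; r|\nabla\phi|.
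$$
We extend $T_\phi$ by the identity on $\A$ and call it a \emph{twist}. Thus $F_k=T_{k\log r}$. The dilatation of $T_\phi$ is comparable to $(1+\norm\phi)^n$, so Theorem \ref{spiral thm} follows from \eqref{trivial} and the next statement.

\begin{thm}\label{twist thm}
Let $n\geqslant 3$ and $\alpha>1$. There is a constant $C=C(n,\alpha)$ such that every twist with $\norm\phi<\infty$ satisfies
$$
N_\alpha(T_\phi)\leqslant C\log(2+\norm\phi).
$$
\end{thm}
\bigskip

\noindent\textbf{Regular factors. }
The linear growth suggested by the planar theorem does hold under a very weak regularity assumption. The following is an adaptation of the rotation count of \cite{FH}, and we claim no novelty for its method. We include it to show what the factors in Theorem \ref{spiral thm} must look like.

\begin{thm}\label{regular thm}
Let $n\geqslant3$ and $k>0$, and suppose that $F_k=g_N\cdots g_1$, where each $g_i$ is an $\alpha$-quasiconformal homeomorphism of $\R^n$. Assume that there is a point of $\A$ at which all the restrictions $(g_i\cdots g_1)|_\A$ are differentiable with injective derivative. Then $N\geqslant k/C(n,\alpha)$.

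The assumption is satisfied if the $g_i$ are bi-Lipschitz, with any constants. It is also satisfied if $n\geqslant 4$ and the $g_i$ preserve $\A$.
\end{thm}
\bigskip

\noindent\textbf{Method and related work. }
We fragment a twist into pieces supported on balls, and conjugate each piece into a small neighbourhood of the identity. This device is used by K. Mann and C. Rosendal \cite{MR} to bound word lengths in homeomorphism groups. Here the length of the conjugator must be counted too. Our conjugators are radial stretchings, as in the planar factorization of $s_k$.

The main difficulty is that the spiral turns at infinitely many scales, which have to be treated simultaneously without the dilatations adding up. We prevent this by keeping all intermediate maps nearly conformal along the axis, by means of the corrugations from J. Nash's $C^1$ embedding theorem \cite{Nash}. The resulting maps compress the axis very unevenly, and in this respect they resemble the singular maps of M. Romney \cite{Romney} and of D. Ntalampekos and Romney \cite{NR}, although we do not use their results.

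Section \ref{corr sec} contains the corrugation lemma, Section \ref{single sec} treats a single scale, and Section \ref{stack sec} combines the scales to prove Theorem \ref{twist thm}. Theorem \ref{regular thm} is proved in Section \ref{regular sec}. We do not settle whether \eqref{trivial} has the right order for \emph{all} quasiconformal maps; see Question \ref{general q}.

\section{Preliminaries}\label{prelim sec}

\subsection{Quasiconformal maps}
Fix $n\geqslant 3$. Quasiconformal maps and diffeomorphisms are orientation preserving self-maps of $\R^n$ unless stated otherwise, and $fg$ means $f\circ g$. We use three standard facts, for which see \cite{Vaisala} and \cite{Heinonen}.
\begin{enumerate}[(Q1)]
\item The $K$-quasiconformal homeomorphisms of $\R^n$ fixing two given points form a compact set for locally uniform convergence.
\item There is $\eta=\eta(n,K)$ such that every $K$-quasiconformal homeomorphism $f$ of $\R^n$ satisfies $|f(x)-f(y)|\leqslant\eta\,|f(x)-f(y')|$ whenever $|x-y|\leqslant|x-y'|$.
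\item A homeomorphism of $\R^d$, $d\geqslant2$, satisfying an inequality as in (Q2) is differentiable with invertible derivative almost everywhere.
\end{enumerate}

The first of these allows us to work with diffeomorphisms and pass to a limit at the end.

\begin{lemma}\label{closed}
If $f_J$ converges locally uniformly to a homeomorphism $f$, and $N_\alpha(f_J)\leqslant N$ for all $J$, then $N_\alpha(f)\leqslant N$.
\end{lemma}

\begin{proof}
Fix two points and write $f_J=g_N\cdots g_1$. Choose similarities $A_0=\id,A_1,\ldots,A_N$ so that each $A_ig_i\cdots g_1$ fixes both points. Then so do the $\alpha$-quasiconformal maps $A_ig_iA_{i-1}\inv$, whose product is $A_Nf_J$. Since $f$ is injective, $A_N$ stays in a compact set of similarities as $J\to\infty$. By (Q1), we may pass to a subsequence along which all these maps converge. The limit of $A_N\inv$ is absorbed into the last factor.
\end{proof}

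\subsection{Dilatation as a right-invariant metric}
For an invertible matrix $A$, let $H(A)=|A|\,|A\inv|$, where $|\cdot|$ is the operator norm. For diffeomorphisms $f,g$, put
$$
d_x(f,g)=\log H\big(Df(x)Dg(x)\inv\big),\qquad d(f,g)=\sup_x d_x(f,g),\qquad \delta(f,x)=d_x(f,\id).
$$
Each $d_x$ is a pseudometric, and
$$
d_x(fh,gh)=d_{h(x)}(f,g),\qquad d_x(fg,g)=\delta(f,g(x)).
$$
In particular, $d$ is right-invariant. Also,
\begin{equation}\label{K and d}
K(fg\inv)\leqslant e^{(n-1)d(f,g)}.
\end{equation}

We measure nonlinearity by
$$
\nu(f)=\sup_{x}\,\sup_{|u|=1}\big|Df(x)\inv\,\partial_uDf(x)\big|.
$$
The functions $\log|Df|$ and $\log|(Df)\inv|$ are $\nu(f)$-Lipschitz, so
\begin{equation}\label{lip}
|\delta(f,x)-\delta(f,y)|\leqslant 2\nu(f)\,|x-y|.
\end{equation}
The chain rule gives
\begin{equation}\label{chain rule}
\nu(fg)\leqslant \nu(f)\cdot\sup_x H(Dg(x))\,|Dg(x)|+\nu(g).
\end{equation}
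For $M\geqslant 2$, say that $f$ is \emph{$M$-controlled} if $|Df|$, $H(Df)$ and $\nu(f)$ are all bounded by $M$. A product of two such maps is $2M^3$-controlled. Note that no bound on $|(Df)\inv|$ is required.

\subsection{Twists}
A function is \emph{invariant} if it depends only on $(r,t)$. Twists satisfy $T_\phi T_\psi=T_{\phi+\psi}$ and, if a homeomorphism $h$ commutes with the rotations about $\A$, then
\begin{equation}\label{conj}
h\inv T_\phi h=T_{\phi\circ h}.
\end{equation}
Up to a rotation, $DT_\phi(x)$ is a shear of size $s=r|\nabla\phi|(x)$. Its singular values are $\lambda,1,\ldots,1,\lambda\inv$, where $\lambda-\lambda\inv=s$. This gives the value of the dilatation stated in the introduction, as well as the estimate
\begin{equation}\label{shear}
\delta(T_\phi,x)=2\log\lambda\leqslant r(x)\,|\nabla\phi(x)|.
\end{equation}

\begin{exa}\label{radial ex}
The radial stretching $P(x)=x|x|^{k-1}$ is a product of $O(\log k)$ nearly conformal radial stretchings. By \eqref{conj}, $T_{k\log|x|}=P\inv T_{\log|x|}P$, so this twist factors efficiently. In the plane it is $s_k$. In space, the analogous conjugator for $F_k$ would be $(z,t)\mapsto(z|z|^{k-1},t)$, which is not quasiconformal.
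\end{exa}

In Sections \ref{corr sec}--\ref{stack sec}, $\eps>0$ is sufficiently small in terms of $n$. Constants implicit in $O(\cdot)$ depend only on $n$, whereas $C$ denotes varying constants depending on $n$ and $\eps$. We write $Z(\rho)=\{r\leqslant\rho\}$ for the tube of radius $\rho$ about the axis, and fix $R=5n$.

\section{Corrugating the axis}\label{corr sec}

We show here that a small conformal defect along $\A$ can be reduced by a modification inside a thin tube. The construction is one stage of Nash's iteration \cite{Nash}, carried out by ambient diffeomorphisms.

\begin{lemma}\label{corrugation}
There are constants $c_0=c_0(n)$ and $\Lambda=\Lambda(n,\eps)$ with the following property. Let $\rho>0$, and let $G$ be a diffeomorphism with $\nu(G)\leqslant 1/\rho$ and $\delta(G,\cdot)\leqslant4\eps$ on $\A$. Then there is a diffeomorphism $w$, supported in $Z(\rho)$, such that
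\begin{enumerate}[(a)]
\item $\delta(Gw,\cdot)\leqslant\eps$ on $\A$,
\item $d(Gw,G)\leqslant c_0\sqrt\eps$,
\item $|Dw|\leqslant2$, $H(Dw)\leqslant 2$ and $\nu(w)\leqslant\Lambda/\rho$.
\end{enumerate}
\end{lemma}

By (c) and \eqref{chain rule}, every diffeomorphism $f$ with $\nu(f)\leqslant1/\rho$ then satisfies
\begin{equation}\label{loss}
\nu(fw)\leqslant(\Lambda+4)/\rho.
\end{equation}

\begin{proof}
Rescaling the domain, we may assume that $\rho=1$. Write
$$
(\det DG)^{-2/n}\,DG^{\mathsf T}DG=I+E.
$$
By \eqref{lip}, $\delta(G,\cdot)\leqslant 6\eps$ on $Z(\eps)$. On this tube, therefore, $E=O(\eps)$ and, as $\nu(G)\leqslant 1$, the function $E$ is $O(1)$-Lipschitz. Mollifying $E|_\A$ at scale $\eps^2$ gives a smooth field of symmetric matrices $E_0(t)=E(0,t)+O(\eps^2)$ whose derivatives of order at most two are bounded by $C$.

We first decompose the defect. Write $u\otimes v$ for the matrix $y\mapsto\langle v,y\rangle u$. Let $e_1,\ldots,e_{n-2}$ be the standard basis of $\A$, and let $\xi_1,\ldots,\xi_q$ list the unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\xi_l\otimes\xi_l$ span the symmetric matrices on $\A$, and their sum is $n-2$ times the identity of $\A$. So the $\A\times\A$ block of $E_0$ equals $\sum_l L_l(E_0)\,\xi_l\otimes\xi_l$ for fixed linear functionals $L_l$. Choose a constant $\kappa=O(\eps)$ such that
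$$
a_l(t)^2:=\frac{\kappa}{n-2}-L_l(E_0(t))\geqslant\eps
$$
for all $l$ and $t$. The positive functions $a_l$ are $O(\sqrt\eps)$, and their derivatives of order at most two are bounded by $C$. Set
$$
Q_l=a_l^2\,\xi_l\otimes\xi_l\quad(1\leqslant l\leqslant q),\qquad Q_0=\kappa I-E_0-\sum_{l=1}^qQ_l .
$$
The $\A\times\A$ block of $Q_0$ vanishes. Hence $Q_0=B+B^{\mathsf T}$, where $B=Q_0\pi-\frac12\pi Q_0\pi=O(\eps)$ and $\pi$ is the orthogonal projection onto the factor $\C$.

Next, we realise each $Q_l$ by a diffeomorphism. Let $\zeta\colon\C\to[0,1]$ be a fixed smooth function, supported in the unit disc and equal to $1$ near $0$. Choose frequencies $\omega_0<\omega_1<\cdots<\omega_q$, each sufficiently large in terms of $n$, $\eps$ and its predecessors. For $x=(z,t)$ and $1\leqslant l\leqslant q$, let $v_l(t)=ie^{i\omega_l\langle\xi_l,t\rangle}\in\C\subseteq\R^n$, and define
\begin{align*}
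w_0(x)&=x+\zeta(\omega_0z)\,B(t)z,\\
w_l(x)&=x+\zeta(\omega_lz)\Big(\frac{a_l}{\omega_l}\,e^{i\omega_l\langle\xi_l,t\rangle}-\langle v_l,z\rangle\big(a_l\xi_l+\tfrac12a_l^2v_l\big)\Big).
\end{align*}
Each $w_l$, $0\leqslant l\leqslant q$, is supported in $Z(1/\omega_l)$. On differentiating, we find
$$
|w_l-\id|\leqslant1/\omega_l,\qquad Dw_l=I+O(\sqrt\eps),\qquad |D^2w_l|\leqslant C\omega_l .
$$
Here the terms of $Dw_l$ that involve a derivative of $a_l$ or $B$ are at most $C/\omega_l\leqslant\eps^2$. In particular, $w_l$ is a diffeomorphism. At points of $\A$ we have $Dw_0=I+B$ and, for $l\geqslant1$,
$$
Dw_l=I+a_lJ_l-\tfrac12a_l^2\,v_l\otimes v_l+O(\eps^2),\qquad J_l=v_l\otimes\xi_l-\xi_l\otimes v_l.
$$
As $J_l$ is antisymmetric and $J_l^{\mathsf T}J_l=\xi_l\otimes\xi_l+v_l\otimes v_l$, it follows that
\begin{equation}\label{primitive}
Dw_l^{\mathsf T}Dw_l=I+Q_l+O(\eps^{3/2})\quad\text{on }\A,\qquad 0\leqslant l\leqslant q.
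\end{equation}

Let $w=w_0w_1\cdots w_q$. Then $Dw=I+O(\sqrt\eps)$ and $|D^2w|\leqslant C$, which gives (c). Moreover, $w$ is supported in $Z(\eps)$, where $\delta(G,\cdot)\leqslant6\eps$. Thus $d(Gw,G)\leqslant12\eps+O(\sqrt\eps)$, which gives (b).

For (a), fix $x=(0,t)$. We have $Dw(x)=A_0\cdots A_q$, where $A_l$ is the derivative of $w_l$ at $w_{l+1}\cdots w_q(x)$. For $l<q$, this point is within $q/\omega_{l+1}$ of $x$. By the choice of frequencies, $A_l=Dw_l(x)+O(\eps^2)$. So \eqref{primitive} implies that, for any symmetric matrix $Y=O(\eps)$,
$$
A_l^{\mathsf T}(I+Y)A_l=I+Y+Q_l(t)+O(\eps^{3/2}).
$$
Similarly, $|w(x)-x|\leqslant\eps^2$, so $E(w(x))=E_0(t)+O(\eps^2)$. Applying the last display $q+1$ times yields
$$
Dw(x)^{\mathsf T}\big(I+E(w(x))\big)Dw(x)=I+E_0+\sum_{l=0}^qQ_l+O(\eps^{3/2})=(1+\kappa)I+O(\eps^{3/2}).
$$
Hence $\delta(Gw,x)=O(\eps^{3/2})$, which is at most $\eps$.
\end{proof}

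\section{Fragmentation at a single scale}\label{single sec}

We now factor smooth twists supported in the unit tube. In order to combine different scales later, we need factorizations whose partial products are nearly conformal along the axis.

\begin{defi}\label{chain def}
Let $\beta$ be a smooth invariant function on $\R^n$, supported in $Z(R)$, with $|\nabla\beta|\leqslant M$. An \emph{$M$-chain of length $N$ for $\beta$} is a sequence of $M$-controlled diffeomorphisms $\id=g_0,g_1,\ldots,g_N=T_\beta$, supported in $Z(R)$, such that
$$
\delta(g_i,\cdot)\leqslant2\eps\ \text{ on }\A\qquad\text{and}\qquad d(g_i,g_{i+1})\leqslant(c_0+3)\sqrt\eps.
$$
\end{defi}

\begin{prop}\label{single}
Let $M\geqslant2$ and $L=2(10n+1)^{n-2}$. There is $N\leqslant C\log M$ such that every smooth invariant function on $\R^n$ that is supported in $Z(1)$ and has $C^2$ norm at most $M$ is a sum of $L$ functions, each admitting an $M^C$-chain of length $N$.
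\end{prop}

The proof has two parts. The first is a local version of Example \ref{radial ex}.

\begin{lemma}\label{fragment}
There is $m\leqslant C\log M$ such that every function as in Proposition \ref{single} is a sum of $L$ smooth invariant functions $\beta$, supported in $Z(R)$ and of $C^2$ norm at most $CM$, each having the following property. There are $M^C$-controlled diffeomorphisms $\id=h_0,h_1,\ldots,h_m$, supported in $Z(R)$ and commuting with the rotations about $\A$, such that
$$
d(h_i,h_{i+1})\leqslant\eps\qquad\text{and}\qquad d(h_mT_\beta h_m\inv,\id)\leqslant\eps .
$$
\end{lemma}

\begin{proof}
Multiply the given function by a fixed periodic partition of unity in $t$, subordinate to the cubes $v+[-1,1]^{n-2}$, $v\in\Z^{n-2}$. The piece indexed by $v$ has $C^2$ norm $O(M)$ and is supported in the shell $n\leqslant|x-c_v|\leqslant3n$, where $c_v=(0,v+2ne_1)\in\A$. As $v$ ranges over a coset of $(10n+1)\Z^{n-2}$, the closed balls of radius $R$ about the $c_v$ are disjoint. Everything constructed below for the piece $v$ is supported in its ball, so the pieces in one coset can be treated simultaneously. It therefore suffices to write a single piece $\psi$, with centre $c$, as a sum of two functions of the required kind.

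Let $\sigma=\log|x-c|$. Fix smooth functions $\chi_0,\chi\colon\R\to[0,1]$ with $\chi_0=1$ on $[\log n,\log 3n]$, $\chi=1$ on $\supp\chi_0$, and $\supp\chi\subseteq(0,\log R)$. With $S=CM$, define
$$
U(x)=c+e^{\psi(x)/S}(x-c),\qquad b(x)=-S\int_\sigma^\infty\chi_0 .
$$
If the constant in $S$ is large enough, then $|DU-I|\leqslant\eps/4$ and $|D^2U|\leqslant1$. So $U$ is a $2$-controlled diffeomorphism with $d(U,\id)\leqslant\eps$. It is supported in the shell, on which $b-S\sigma$ is constant. As $\sigma\circ U=\sigma+\psi/S$, we obtain
$$
\psi=b\circ U-b.
$$
Both terms are smooth and have $C^2$ norm $O(S)$. We treat $\beta=b\circ U$. The argument for $-b$ is the same, with $\id$ in place of $U$.

For $\tau\geqslant0$, let $P_\tau$ preserve each ray from $c$ and act on the coordinate $\sigma$ by
$$
p_\tau(\sigma)=\sigma-\int_\sigma^\infty(e^{\tau\chi}-1).
$$
Thus $P_\tau$ is the identity for $|x-c|\geqslant R$ and a homothety for $|x-c|\leqslant1$. Writing $u=(x-c)/|x-c|$, we have
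$$
DP_\tau=e^{p_\tau(\sigma)-\sigma}\big(I+(e^{\tau\chi(\sigma)}-1)\,u\otimes u\big).
$$
Since $p_\tau(\sigma)\leqslant\sigma$, this formula shows that $P_\tau$ is $O(e^{2\tau})$-controlled. It also shows that $d(P_\tau,P_{\tau'})\leqslant|\tau-\tau'|$.

Put $h_i=P_{(i-1)\eps}U$ for $1\leqslant i\leqslant m$, where $m=1+\lceil\eps\inv\log(S/\eps)\rceil$. These maps are $M^C$-controlled, and $d(h_i,h_{i+1})\leqslant\eps$. For $\tau=(m-1)\eps$, equation \eqref{conj} gives
$$
h_mT_\beta h_m\inv=T_{b\circ P_\tau\inv}.
$$
As $p_\tau'=e^\tau$ on $\supp\chi_0$, the function $b\circ P_\tau\inv$ is a function of $\sigma$ whose derivative is at most $Se^{-\tau}\leqslant\eps$ in absolute value. Since $r\leqslant|x-c|$, the last assertion now follows from \eqref{shear}.
\end{proof}

The maps $h_0,\ldots,h_m,h_mT_\beta,\ldots,h_0T_\beta$ join the identity to $T_\beta$ in small steps, but are far from conformal along the axis. We correct this by adding one corrugation at each step on the way out, and removing them in reverse order on the way back.

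\begin{proof}[Proof of Proposition \ref{single}]
Let $\beta$ and $h_0,\ldots,h_m$ be as in Lemma \ref{fragment}, and write $T=T_\beta$. Choose $\rho_0=M^{-C}$ so small that, for all $j$,
\begin{equation}\label{rho}
\nu(h_j)\leqslant1/\rho_0\qquad\text{and}\qquad \rho_0\cdot\sup H(Dh_j)\cdot\sup|\nabla\beta|\leqslant\eps .
\end{equation}
Set $\rho_i=\rho_0(\Lambda+4)^{-i}$. We construct diffeomorphisms $\id=W_0,W_1,\ldots,W_m$, supported in $Z(\rho_0)$, such that
$$
\delta(h_iW_i,\cdot)\leqslant\eps\ \text{ on }\A,\qquad \nu(h_jW_i)\leqslant1/\rho_i\ \text{ for all }j.
$$
Given $W_i$, we have $\delta(h_{i+1}W_i,\cdot)\leqslant2\eps$ on $\A$. Apply Lemma \ref{corrugation} to $G=h_{i+1}W_i$ and $\rho=\rho_i$, and put $W_{i+1}=W_iw$. The two conditions persist by (a) and \eqref{loss}, while (b) gives
\begin{equation}\label{out}
d(h_iW_i,h_{i+1}W_{i+1})\leqslant\eps+c_0\sqrt\eps.
\end{equation}

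We claim that
$$
\id=h_0W_0,\ h_1W_1,\ \ldots,\ h_mW_m,\ h_mTW_m,\ \ldots,\ h_1TW_1,\ h_0TW_0=T
$$
is an $M^C$-chain for $\beta$, of length $N=2m+1$. First, $|DW_i|$ and $H(DW_i)$ are at most $2^m$, and $\nu(W_i)\leqslant1/\rho_m$. As $m\leqslant C\log M$, the $W_i$ are $M^C$-controlled. So are $T$ and the $h_i$, and hence so are all terms of the sequence.

The first half of the sequence satisfies the remaining conditions by construction, and the middle step has size $d(h_mTh_m\inv,\id)\leqslant\eps$. For the second half, let $x\in Z(\rho_0)$ and $y=W_i(x)\in Z(\rho_0)$. The derivative of $h_i$ preserves the vector field $(iz,0)$, whose length is $r$, so $r(h_i(y))\leqslant|Dh_i(y)|\,r(y)$. By \eqref{conj}, \eqref{shear} and \eqref{rho},
$$
d_x(h_iTW_i,h_iW_i)=\delta\big(T_{\beta\circ h_i\inv},h_i(y)\big)\leqslant H(Dh_i(y))\,r(y)\,|\nabla\beta(y)|\leqslant\eps .
$$
It follows that $\delta(h_iTW_i,\cdot)\leqslant2\eps$ on $\A$ and, by \eqref{out}, that
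$$
d_x(h_iTW_i,h_{i+1}TW_{i+1})\leqslant3\eps+c_0\sqrt\eps.
$$
If instead $x\notin Z(\rho_0)$, the left hand side equals $d_x(h_iT,h_{i+1}T)\leqslant\eps$. This proves the claim.
\end{proof}

\section{Combining the scales}\label{stack sec}

\subsection{Running chains in parallel}
Chains at sufficiently separated scales can be traversed at the same time. The point of the next statement is that its conclusion does not depend on the number $J$ of scales.

\begin{prop}\label{stack}
Let $\beta_0,\ldots,\beta_J$ admit $M$-chains of length $N$, and let
$$
0<a\leqslant\frac{\eps}{4R(\Lambda+4)M^2},\qquad \beta(x)=\sum_{j=0}^J\beta_j(x/a^j).
$$
Then $T_\beta$ is a product of $N$ diffeomorphisms $f$ with $d(f,\id)\leqslant(3c_0+7)\sqrt\eps$.
\end{prop}

\begin{proof}
Let $g^j_0,\ldots,g^j_N$ be the chain for $\beta_j$, conjugated by a homothety so as to be supported in $Z_j:=Z(Ra^j)$ and to end at the twist by $\beta_j(x/a^j)$. The bounds of Definition \ref{chain def} are unchanged, except that now $\nu(g_i^j)\leqslant M/a^j$. For $x\in Z_0$, let $\ell(x)$ be the largest $j\leqslant J$ with $x\in Z_j$.

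We will find diffeomorphisms $\id=G_0,G_1,\ldots,G_N=T_\beta$, supported in $Z_0$, such that
\begin{equation}\label{shadow}
d_x\big(G_i,g_i^{\ell(x)}\big)\leqslant(c_0+2)\sqrt\eps\qquad\text{for all }x\in Z_0.
\end{equation}
The triangle inequality for $d_x$ then gives $d(G_i,G_{i+1})\leqslant(3c_0+7)\sqrt\eps$, so the maps $G_{i+1}G_i\inv$ are the required factors. Observe that \eqref{shadow} may be arranged for each $i$ separately.

For $i=0$ there is nothing to prove. For $i=N$, let $\ell=\ell(x)$. Near $x$, the map $T_\beta$ is $g_N^\ell$ followed by the twist by $\sum_{j<\ell}\beta_j(\,\cdot\,/a^j)$. Hence, by \eqref{shear},
$$
d_x(T_\beta,g_N^\ell)\leqslant Ra^\ell\sum_{j<\ell}M/a^j\leqslant2RMa\leqslant\eps.
$$

Now fix $0<i<N$, and write $g^j=g^j_i$. Starting with $\Gamma_0=\id$, we define diffeomorphisms $\Gamma_{j+1}=\Gamma_jg^jw^j$, for $0\leqslant j\leqslant J$, such that
\begin{equation}\label{induction}
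\delta(\Gamma_j,\cdot)\leqslant\eps\ \text{ on }\A,\qquad\nu(\Gamma_j)\leqslant\frac{\eps}{2Ra^j}.
\end{equation}
Suppose that $\Gamma_j$ is given. By \eqref{lip},
\begin{equation}\label{tube}
\delta(\Gamma_j,\cdot)\leqslant2\eps\quad\text{on }Z_j.
\end{equation}
As $g^j$ preserves $Z_j$, it follows that $\delta(\Gamma_jg^j,\cdot)\leqslant4\eps$ on $\A$. By \eqref{chain rule}, $\nu(\Gamma_jg^j)\leqslant2M^2/a^j$. Let $w^j$ be given by Lemma \ref{corrugation} for $G=\Gamma_jg^j$ and $\rho=a^j/(2M^2)$. It is supported in $Z_j$. The first condition in \eqref{induction} holds for $\Gamma_{j+1}$ by (a). The second holds because, by \eqref{loss} and the bound on $a$,
$$
\nu(\Gamma_{j+1})\leqslant\frac{2(\Lambda+4)M^2}{a^j}\leqslant\frac{\eps}{2Ra^{j+1}}.
$$

Set $G_i=\Gamma_{J+1}$. If $\ell=\ell(x)$, then $g^j$ and $w^j$ are the identity near $x$ for all $j>\ell$, so $G_i=\Gamma_\ell g^\ell w^\ell$ near $x$. Using (b) and \eqref{tube}, we conclude that
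$$
d_x(G_i,g^\ell)\leqslant d(\Gamma_\ell g^\ell w^\ell,\Gamma_\ell g^\ell)+\delta(\Gamma_\ell,g^\ell(x))\leqslant c_0\sqrt\eps+2\eps,
$$
which proves \eqref{shadow}.
\end{proof}

\subsection{Proof of the main theorem}
The separation required by Proposition \ref{stack} is polynomial in $M$. We therefore cut the twist into blocks, each spanning a ratio $k$ of scales, so that the blocks fall into a bounded number of separated families.

\begin{proof}[Proof of Theorem \ref{twist thm}]
Fix $\eps$ so small that, by \eqref{K and d}, the factors in Proposition \ref{stack} are $\alpha$-quasiconformal. The constants $C$ now depend only on $n$ and $\alpha$.

Assume first that $\phi(r,t)$ is smooth for $r>0$ and that, for some $k\geqslant2$,
\begin{equation}\label{smooth}
r|\nabla\phi|\leqslant k,\qquad r^2|\nabla^2\phi|\leqslant k.
\end{equation}
This includes the case $\phi=k\log r$. Fix a smooth nondecreasing function $\mu$ on $[0,\infty)$ with $\mu=1/2$ on $[0,1/4]$ and $\mu(r)=r$ for $r\geqslant1$. For $j\in\Z$, put
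$$
\phi_j(r,t)=\phi\big(k^{-j}\mu(k^jr),\,t\big).
$$
This is a smooth invariant function on $\R^n$, equal to $\phi$ outside $Z(k^{-j})$, with
$$
|\nabla\phi_j|=O(k^{1+j}),\qquad|\nabla^2\phi_j|=O(k^{1+2j}).
$$
On $Z(k^{-j})$, both $\phi_j$ and $\phi_{j+1}$ evaluate $\phi$ at radii between $k^{-j-1}/2$ and $k^{-j}$, so $|\phi_{j+1}-\phi_j|\leqslant k\log 2k$. Consequently, the functions
$$
\psi_j(x)=(\phi_{j+1}-\phi_j)(k^{-j}x)
$$
are supported in $Z(1)$ and have $C^2$ norm $O(k^3)$. By Proposition \ref{single}, we may write $\psi_j=\beta_{j,1}+\cdots+\beta_{j,L}$, where every term admits a $k^C$-chain of one common length $N\leqslant C\log k$.

Choose an integer $Q=Q(n,\alpha)$ so large that $a=k^{-Q}$ satisfies the hypothesis of Proposition \ref{stack} for these chains. For any $J\geqslant 1$,
$$
(\phi_J-\phi_{-J})(x)=\sum_{l=1}^L\ \sum_{j=-J}^{J-1}\beta_{j,l}(k^jx).
$$
Group the terms according to $l$ and the residue of $j$ modulo $Q$. After a homothety, Proposition \ref{stack} applies to each of these at most $LQ$ groups. Thus
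$$
N_\alpha(T_{\phi_J-\phi_{-J}})\leqslant LQN\leqslant C\log k,
$$
independently of $J$. As $J\to\infty$, the twists $T_{\phi_J}$ converge uniformly to $T_\phi$. Also $\nabla\phi_{-J}\to0$ uniformly, so $\phi_{-J}-\phi_{-J}(0)\to0$ locally uniformly. Therefore the maps $T_{\phi_J-\phi_{-J}}$, composed with the rotations by $\phi_{-J}(0)$, converge locally uniformly to $T_\phi$. By Lemma \ref{closed}, $N_\alpha(T_\phi)\leqslant C\log k$.

In the general case, let $k=2+\norm\phi$. Fix a smooth probability density $\vartheta(s,y)$ supported where $1\leqslant s\leqslant2$ and $|y|\leqslant1$, and set
$$
\tilde\phi(r,t)=\int\phi(rs,t+ry)\,\vartheta(s,y)\,ds\,dy .
$$
The values of $\phi$ being averaged differ from $\phi(r,t)$ by $O(k)$. Changing variables and differentiating the kernel, we see that $\tilde\phi$ satisfies \eqref{smooth} with $O(k)$ in place of $k$. Hence $N_\alpha(T_{\tilde\phi})\leqslant C\log k$.

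The remainder $u=\phi-\tilde\phi$ satisfies $|u|=O(k)$ and $r|\nabla u|=O(k)$. For $S=Ck$, let $V(z,t)=(e^{u(r,t)/S}z,t)$, extended by the identity on $\A$. Then $V-\id$ is $O(k/S)$-Lipschitz. If the constant in $S$ is large enough, $V$ is thus a bi-Lipschitz homeomorphism with $K(V)\leqslant\alpha$. By \eqref{conj},
$$
T_u=V\inv F_SV\,F_S\inv,
$$
so $N_\alpha(T_u)\leqslant2+2N_\alpha(F_S)\leqslant C\log k$. Since $T_\phi=T_{\tilde\phi}T_u$, the proof is complete.
\end{proof}

\begin{rem}
For the truncated twists $T_{\phi_J-\phi_{-J}}$, the factors obtained are smooth diffeomorphisms, and their number is bounded independently of $J$. Singularities appear only in the limit.
\end{rem}

\section{Factors that are differentiable along the axis}\label{regular sec}

It remains to prove Theorem \ref{regular thm}. Equip $X=\R^n\setminus\A$ with the length metric $d_X$ given by $|dx|/r$. Call a homeomorphism $g$ of $\R^n$ \emph{axial} if $g(\A)=\A$ and $g$ acts trivially on $\pi_1(X)=\Z$. The angle through which an axial map turns a point about $\A$ has a continuous branch $\Delta_g\colon X\to\R$, and $\Delta_{gh}=\Delta_g\circ h+\Delta_h$ up to a constant. For $m\geqslant0$, let $y_m=(e^{-m},0)\in X$.

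\begin{lemma}\label{angle}
There is $C=C(n,\alpha)$ such that every axial $\alpha$-quasiconformal map $g$ satisfies
$$
|\Delta_g(x)-\Delta_g(y)|\leqslant C\big(1+d_X(x,y)\big)\qquad\text{for all }x,y\in X.
$$
\end{lemma}

\begin{proof}
It suffices to treat the case $d_X(x,y)\leqslant1$. Translations along $\A$, homotheties about $0$ and rotations about $\A$ generate a transitive group of isometries of $X$, each of which has constant $\Delta$. So we may assume that $x=g(x)=y_0$. As $0$ is the point of $\A$ nearest to $y_0$, (Q2) gives $1\leqslant|g(0)-y_0|\leqslant\eta$. By (Q1), the maps so normalised lie in a compact family of homeomorphisms preserving $\A$. On the closed unit $d_X$-ball about $y_0$, they are therefore equicontinuous and take values in a fixed compact subset of $X$. This bounds the oscillation of $\Delta_g$ on that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular thm}]
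Write $h_i=g_i\cdots g_1$ and $h_0=\id$. The map $F_k$ commutes with translations along $\A$, so we may assume that the point of differentiability is $0$. It also commutes with the homotheties of ratio $\lambda_j=e^{-2\pi j/k}$. Consider the rescaled maps
$$
x\mapsto\big(h_i(\lambda_jx)-h_i(0)\big)/\lambda_j.
$$
On $\A$ they converge to injective linear maps. By (Q1), along a subsequence they converge on $\R^n$ to quasiconformal homeomorphisms, and consecutive limits differ by an $\alpha$-quasiconformal map. The first limit is $\id$ and the last is $F_k$. After composing the other limits on the left with suitable elements of ${\rm SO}(n)$, we may thus assume that every $h_i$ is axial and linear on $\A$. Then every $g_i$ is axial too.

By (Q2) and linearity on $\A$, both $|h_i(y_m)|$ and $r(h_i(y_m))$ are comparable to $e^{-m}$, with constants independent of $m$. Hence $d_X(h_i(y_m),y_m)$ is bounded in $m$. Since $d_X(y_0,y_m)=m$, there is a number $D$, independent of $m$, with $d_X(h_i(y_0),h_i(y_m))\leqslant m+D$ for all $i$. As $\Delta_{F_k}=k\log r$, Lemma \ref{angle} gives
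$$
km\leqslant\sum_{i=1}^N\big|\Delta_{g_i}(h_{i-1}(y_0))-\Delta_{g_i}(h_{i-1}(y_m))\big|\leqslant CN(1+m+D).
$$
Letting $m\to\infty$, we get $k\leqslant CN$.

Finally, if the $g_i$ are bi-Lipschitz, then almost every point of $\A$ satisfies the assumption, by Rademacher's theorem. If $n\geqslant4$ and the $g_i$ preserve $\A$, the same follows from (Q2) and (Q3).
\end{proof}

Theorem \ref{twist thm} shows that no twist about an axis, and in particular no spiral, can furnish a negative answer to the following question.

\begin{quest}\label{general q}
Let $n\geqslant 3$ and $\alpha>1$. Is $N_\alpha(f)\leqslant C(n,\alpha)\big(1+\log K(f)\big)$ for every quasiconformal homeomorphism $f$ of $\R^n$ with $N_\alpha(f)<\infty$?
\end{quest}

Our fragmentation depends on the orbits of a twist being round circles, so that the radial stretchings commute with the rotations. This suggests a different test case.

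\begin{quest}
Let $f$ be a diffeomorphism supported in a knotted solid torus $S^1\times D^2\subseteq\R^3$, of the form $(\theta,y)\mapsto(\theta+\phi(y),y)$ with $\phi$ nonconstant. The dilatation of $f^k$ grows polynomially in $k$. Can $N_\alpha(f^k)$ grow linearly?
\end{quest}

\end{document}
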